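\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vtb}{\bar\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\mc}{\mathcal}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf A short proof of the multi-scale limit\\
for the rotating Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorems of Del Santo, Fanelli, Sbaiz and
Wr\'oblewska-Kami\'nska on the low Mach, Froude and Rossby number limit of the
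Navier-Stokes-Fourier system with ill-prepared data. One argument covers all their regimes,
with and without centrifugal force. In the isotropic regime we also restore a source term
which is missing from the quasi-geostrophic equation of their preprint.

We record the time oscillations of the solutions in a single Hilbert-Schmidt operator.
By the product rule, it commutes with the wave operators. These have no non-zero eigenvalues,
and the potential vorticity does not oscillate, so the operator vanishes. It follows that the
velocity converges strongly, which is more than the original theorems assert and makes the
limit of the non-linear terms immediate.
\end{abstract}

\paragraph*{\small Mathematics Subject Classification:}
{\footnotesize 35Q86 (primary); 35B25, 76U05 (secondary).}

\section{Introduction}

Large-scale geophysical flows are weakly compressible, stratified and dominated by rotation.
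The three effects are measured by the Mach, Froude and Rossby numbers, which we take as
\[
Ma=\ep^m,\qquad Fr=\ep^{m/2},\qquad Ro=\ep,\qquad\mbox{with } m\ge1 .
\]
The density $\vr$, velocity $u$ and temperature $\vt$ of a viscous heat-conducting fluid
then obey
\begin{equation}\label{NSF}
\begin{cases}
\partial_t\vr+\Div(\vr u)=0,\\[1ex]
\partial_t(\vr u)+\Div(\vr u\otimes u)+\dfrac{e_3\times\vr u}{\ep}
+\dfrac{\nabla p}{\ep^{2m}}
=\Div\mathbb S+\dfrac{\vr}{\ep^2}\nabla F+\dfrac{\vr}{\ep^m}\nabla G,\\[2ex]
\partial_t(\vr s)+\Div(\vr s u)-\Div\Big(\dfrac{\kappa(\vt)}{\vt}\nabla\vt\Big)=\sigma,
\end{cases}
\end{equation}
where $F$ and $G$ are the centrifugal and gravitational potentials. The problem is to let
$\ep\to0$ while the domain grows to the slab $\Omega=\R^2\times\,]0,1[\,$. Ill-prepared data
generate waves on the time scales $\ep^m$ and $\ep$, and the difficulty is to show that these
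waves leave no trace in the convective term.

\medbreak
For barotropic fluids, Feireisl, Gallagher and Novotn\'y \cite{FGN} treated $m=1$, without
external forces, by the RAGE theorem. With G\'erard-Varet \cite{FGGN} they included the
centrifugal force for $m=1$ and for $m>10$. Kwon, Maltese and Novotn\'y \cite{KMN} studied
heat-conducting fluids under weaker stratification, by relative entropy.
For \eqref{NSF} the limit was found by Del Santo, Fanelli, Sbaiz and
Wr\'oblewska-Kami\'nska \cite{DFSW}, for all $m\ge1$ if $F=0$ and for all $m\ge2$ otherwise.
They use compensated compactness, in the line of \cite{LM} and \cite{GSR}; see also
\cite{DFSW2} and \cite{Sb}. We know of no other proof of their results.

\medbreak
Our purpose is to prove these results more simply. Let $w_\ep$ be the pair of density
variation and velocity, minus its weak limit, and let $K$ be the operator on $L^2$ whose
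kernel is a weak limit of
\[
\int_0^T w_\ep(t,x)\otimes w_\ep(t,x')\,dt .
\]
The energy bound makes $K$ compact. One integration by parts in time shows that $K$ commutes
with the wave operator of the scale $\ep^m$. That operator has no non-zero eigenvalue, so its
null space contains the range of $K$. If $m>1$, we repeat this step on the scale $\ep$.
Only geostrophic fields are then left in the range of $K$, and the equation for the potential
vorticity excludes them. Hence $K=0$, and the velocity converges strongly.

The equations are only ever tested against fixed, compactly supported functions, and errors in
the wave system need only tend to zero, at no particular rate. So the unbounded centrifugal
force needs no separate proof. We also dispense with several steps of \cite{DFSW}: the time
lifting of the entropy production, the localised wave system and the bounds for its sources,
the regularisation, the finite speed of propagation, the bilinear identities for the convective
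term and the Div-Curl lemma. No dispersive estimate or RAGE theorem takes their place.
Besides textbook analysis, we quote only Korn's inequality.

Several ideas are borrowed. M\'etivier and Schochet \cite{MS} deduced the local decay of
acoustic waves from the absence of $L^2$ eigenfunctions, by means of a microlocal defect
measure with values in trace class operators. Our $K$ plays the role of the total mass of such
a measure, which turns out to be all that is needed here. The spectrum of the wave operator for
$m=1$ was computed in \cite{FGN}, and the lemma in our appendix is the elementary fact which
underlies the RAGE theorem. The potential vorticity is used in both \cite{FGN} and \cite{DFSW}.
The uniform bounds follow the method of \cite{FN}, on slowly growing cylinders as in
\cite{FGGN}.

\medbreak
Section \ref{s:result} contains the hypotheses and the statements. Section \ref{s:sing} gives
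the uniform bounds and the constraints on the limit. In Section \ref{s:conv} we prove strong
convergence and derive the limit systems.

\paragraph*{Notation and conventions.}
We write $x=(x^h,x^3)$, $v=(v^h,v^3)$, $\nabla_h^\perp=(-\partial_2,\partial_1)$,
$\curl_hv^h=\partial_1v^2-\partial_2v^1$ and $\langle f\rangle=\int_0^1f\,dx^3$.
The Helmholtz projector of $\R^2$ is $\mathbb H_h$. We set
$\B_l=\{x\in\Omega:|x^h|<l\}$. The subscript ``loc'' means ``on every $\B_l$'', hence up to the
horizontal walls. The time $T>0$ is arbitrary, $L^k_T(Y)=L^k(0,T;Y)$, and $\ep$ is as small as
needed. Constants $C$ do not depend on $\ep$. References to \cite{DFSW} are to the preprint of
May 2020.

\section{Setting of the problem and main results}\label{s:result}

\subsection{Formulation of the problem}\label{ss:form}

All the hypotheses of this subsection follow from those of \cite{DFSW}.

\subsubsection{Primitive system}

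We consider \eqref{NSF} in $\Omega_\ep=\B_{L_\ep}$, where $L_\ep\to\infty$ at any rate
(in \cite{DFSW}, $L_\ep=L_0\ep^{-m-\delta}$). The boundary conditions are $u\cdot n=0$,
$(\mathbb Sn)\times n=0$ and $\nabla\vt\cdot n=0$. The viscous stress is
\[
\mathbb S(\vt,\nabla u)=\mu(\vt)\,\mathbb Du+\eta(\vt)\Div u\ {\rm Id},\qquad
\mathbb Du=\nabla u+\nabla u^T-\tfrac23\Div u\ {\rm Id},
\]
and the entropy production is a measure satisfying
\begin{equation}\label{sigma}
\sigma\ \ge\ \frac{\ep^{2m}}{\vt}\,\mathbb S:\nabla u+\frac{\kappa(\vt)}{\vt^2}|\nabla\vt|^2 .
\end{equation}
We take $G=-x^3$, and
\[
\mbox{either}\quad m\ge2\ \mbox{ and }\ F=|x^h|^2,\qquad\mbox{or}\quad m\ge1\ \mbox{ and }\ F=0 .
\]
In both cases $\mc G_\ep:=G+\ep^{m-2}F$ converges in $C^1_\loc$ to $\mc G:=G+\delta_2(m)F$,
where $\delta_2(m)$ is $1$ if $m=2$ and $0$ otherwise. We put $\nu:=\lim\ep^{m-1}$, so that
$\nu=1$ if $m=1$ and $\nu=0$ if $m>1$.

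\subsubsection{Structural restrictions}

With $a>0$ and $Z=\vr\,\vt^{-3/2}$, the pressure, internal energy and entropy are
\[
p=\vt^{5/2}P(Z)+\tfrac a3\vt^4,\qquad
\vr e=\tfrac32\vt^{5/2}P(Z)+a\vt^4,\qquad
\vr s=\vr S(Z)+\tfrac{4a}3\vt^3 .
\]
Here $P\in C^1([0,\infty[)\cap C^2(]0,\infty[)$, $P(0)=0$, $P'>0$ on $[0,\infty[\,$, and for $Z>0$
\begin{equation}\label{P}
0<\tfrac53P-ZP'<CZ,\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad
S'=-\frac32\,\frac{\frac53P-ZP'}{Z^2}.
\end{equation}
Gibbs' relation $\vt\,Ds=De+p\,D(1/\vr)$ holds. The coefficients
$\mu,\eta,\kappa\in C^1([0,\infty[)$ satisfy
\[
\mu\asymp1+\vt,\qquad 0\le\eta\le C(1+\vt),\qquad\kappa\asymp1+\vt^3,
\]
where $\asymp$ means that the ratio lies between two positive constants.
By \eqref{P}, $P/Z^{5/3}$ is decreasing, $P'\asymp1+Z^{2/3}$ and $-C/Z\le S'<0$. Therefore
\begin{equation}\label{growth}
\begin{gathered}
0\le p\le C(1+\vr^{5/3}+\vt^4),\qquad
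\vr|s|\le C(1+\vr^{5/4}+\vt^3)+C\vr|\log\vt|,\\
4a\vt^2\le\vr\,\partial_\vt s\le C(\vr/\vt+\vt^2).
\end{gathered}
\end{equation}

Fix a temperature $\vtb>0$ and set $\bar\mu=\mu(\vtb)$, $\bar\kappa=\kappa(\vtb)$.
For a function $g(\vr,\vt)$, we denote by $g_\vr$ and $g_\vt$ its partial derivatives
\emph{at the point} $(1,\vtb)$. The numbers $p_\vr,p_\vt,s_\vt$ are positive, and
$s_\vr=-p_\vt$, $e_\vt=\vtb s_\vt$. We define the positive constants
\[
\alpha=\frac{p_\vt}{p_\vr},\qquad c_p=e_\vt+\alpha\vtb p_\vt,\qquad
\mc A=p_\vr+\frac{p_\vt^2}{s_\vt},\qquad \mc B=\frac{p_\vt}{s_\vt}.
\]
For any numbers $R,\Theta$ and $\Upsilon=s_\vr R+s_\vt\Theta$, one has
\begin{equation}\label{algebra}
p_\vr R+p_\vt\Theta=\mc AR+\mc B\Upsilon,\qquad\qquad
\frac{c_p}{\vtb}\,\Theta=\Upsilon+\alpha\,(p_\vr R+p_\vt\Theta).
\end{equation}

\subsubsection{Equilibrium states}

Let $\Pi(\vr)=\int_1^\vr z^{-1}\partial_\vr p(z,\vtb)\,dz$. Then
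\begin{equation}\label{Pi}
\Pi'(z)\asymp z^{-1}+z^{-1/3},
\end{equation}
so $\Pi$ is an increasing diffeomorphism from $]0,\infty[$ onto $\R$. The static density is
$\tilde\vr_\ep=\Pi^{-1}(\ep^m\mc G_\ep)$. Put $l_\ep=\min\{L_\ep,\ep^{-1/2}\}$. The function
$\ep^m\mc G_\ep$ is at least $-\ep^m$ on $\Omega$, and is $O(\ep)$ on $\B_{l_\ep}$. Hence
\begin{equation}\label{static}
\tilde\vr_\ep\ge\frac34\ \mbox{ on }\Omega,\qquad
\tilde\vr_\ep\le\frac32\ \mbox{ on }\B_{l_\ep},\qquad
\frac{\tilde\vr_\ep-1}{\ep^m}\to\frac{\mc G}{p_\vr}\ \mbox{ in }L^\infty_\loc .
\end{equation}

\subsubsection{Initial data and finite energy weak solutions}

The data are $\vr_{0,\ep}=\tilde\vr_\ep+\ep^mr_{0,\ep}$, $u_{0,\ep}$ and
$\vt_{0,\ep}=\vtb+\ep^m\Theta_{0,\ep}$, with
\begin{equation}\label{data}
\big\|(r_{0,\ep},u_{0,\ep},\Theta_{0,\ep})\big\|_{L^\infty(\Omega_\ep)}
+\int_{\Omega_\ep}\Big(r_{0,\ep}^2+\tilde\vr_\ep|u_{0,\ep}|^2
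+\tilde\vr_\ep\Theta_{0,\ep}^2\Big)\,dx\le C .
\end{equation}
Set $R_{0,\ep}=(\vr_{0,\ep}-1)/\ep^m$. We let $\ep\to0$ along any sequence for which
$(R_{0,\ep},u_{0,\ep},\Theta_{0,\ep})$ has a weak-$*$ limit $(R_0,u_0,\Theta_0)$ in
$L^\infty_\loc$, and we put $\Upsilon_0=s_\vr R_0+s_\vt\Theta_0$.

Let $(\vr_\ep,u_\ep,\vt_\ep)$ be finite energy weak solutions, with entropy production
$\sigma_\ep$; see \cite{FN} and \cite{Poul} for their existence. We use only the following
properties. One has $\vr_\ep\ge0$ and $\vt_\ep>0$ a.e. The functions $u_\ep$, $\vt_\ep$ and
$\log\vt_\ep$ belong to $L^2_T(H^1(\Omega_\ep))$, with $u_\ep\cdot n=0$ on the boundary.
Inequality \eqref{sigma} holds. Equations \eqref{NSF}, with their initial data, hold against
test functions in $C_c^\infty([0,T[\,\times\overline\Omega_\ep)$, which for the momentum
equation are tangent to the boundary. Finally, let $H=\vr(e-\vtb s)$ and
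\[
\mc E(\vr,\vt\,|\,\tilde\vr)=H(\vr,\vt)-H(\tilde\vr,\vtb)
-(\vr-\tilde\vr)\,\partial_\vr H(\tilde\vr,\vtb).
\]
The total dissipation balance assumed in \cite{DFSW} gives, for a.e. $t>0$,
\begin{multline}\label{dissip}
\int_{\Omega_\ep}\Big(\frac{\vr_\ep|u_\ep|^2}2
+\frac{\mc E(\vr_\ep,\vt_\ep|\tilde\vr_\ep)}{\ep^{2m}}\Big)(t)\,dx
+\frac{\vtb}{\ep^{2m}}\,\sigma_\ep\big([0,t]\times\overline\Omega_\ep\big)\\
\le\int_{\Omega_\ep}\Big(\frac{\vr_{0,\ep}|u_{0,\ep}|^2}2
+\frac{\mc E(\vr_{0,\ep},\vt_{0,\ep}|\tilde\vr_\ep)}{\ep^{2m}}\Big)\,dx .
\end{multline}

\subsection{Main results}

The first statement is Theorem 2.6 of \cite{DFSW}, with the addition of \eqref{strong}.
As in that paper, limits are taken along a subsequence.

\begin{theorem}\label{th:1}
Under the hypotheses of Subsection \ref{ss:form}, let $m>1$. Along a subsequence and for every
$T>0$, one has $\vr_\ep\to1$ in $L^\infty_T(L^{5/3}_\loc)$ and
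\begin{gather}
R_\ep:=\frac{\vr_\ep-1}{\ep^m}\overset{*}{\rightharpoonup}R
\ \mbox{ in }L^\infty_T(L^{5/3}_\loc),\qquad
\Theta_\ep:=\frac{\vt_\ep-\vtb}{\ep^m}\rightharpoonup\Theta,\quad
u_\ep\rightharpoonup U\ \mbox{ in }L^2_T(H^1_\loc),\label{weak}\\
u_\ep\to U\quad\mbox{strongly in }L^2_T(L^2_\loc).\label{strong}
\end{gather}
Here $U=(U^h(t,x^h),0)$ and $\Div_hU^h=0$. For some distribution $\Gamma$, the limit is a weak
solution of the Oberbeck-Boussinesq system
\begin{align}
&\partial_tU^h+\Div_h(U^h\otimes U^h)+\nabla_h\Gamma-\bar\mu\Delta_hU^h
=\delta_2(m)\langle R\rangle\nabla_hF,\label{OB1}\\
&c_p\big(\partial_t\Theta+\Div_h(\Theta U^h)\big)-\bar\kappa\Delta\Theta
=\vtb\alpha\,U^h\cdot\nabla_h\mc G,\label{OB2}\\
&p_\vr R+p_\vt\Theta=\mc G,\label{OB3}
\end{align}
with $U^h_{|t=0}=\mathbb H_h\langle u_0^h\rangle$,
$\Theta_{|t=0}=(\vtb/c_p)(\Upsilon_0+\alpha\mc G)$ and $\nabla\Theta\cdot n=0$ on
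$\partial\Omega$.
\end{theorem}

The second statement is Theorem 2.8 of \cite{DFSW}, with the same addition and with the
correction explained in Remark \ref{r:source}.

\begin{theorem}\label{th:2}
Under the hypotheses of Subsection \ref{ss:form}, let $m=1$ and $F=0$. Then the convergences of
Theorem \ref{th:1} hold, again with $U=(U^h(t,x^h),0)$. Set $\Upsilon=s_\vr R+s_\vt\Theta$ and
$q=p_\vr R+p_\vt\Theta-G-\frac12$. Then
\[
q=q(t,x^h)=p_\vr\langle R\rangle+p_\vt\langle\Theta\rangle,\qquad
q+\tfrac12\in L^\infty_T(L^2(\R^2)),\qquad U^h=\nabla_h^\perp q,
\]
and $(q,\Upsilon)$ is a weak solution of
\begin{align}
&\partial_t\Big(\frac q{\mc A}-\Delta_hq\Big)-\nabla_h^\perp q\cdot\nabla_h\Delta_hq
+\bar\mu\Delta_h^2q=\frac{\mc B}{\mc A}\,X,\label{QG1}\\
&c_p\big(\partial_t\Upsilon+\nabla_h^\perp q\cdot\nabla_h\Upsilon\big)-\bar\kappa\Delta\Upsilon
=\bar\kappa\alpha\,\Delta_hq,\label{QG2}
\end{align}
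where $X=(\bar\kappa/c_p)\Delta_h(\langle\Upsilon\rangle+\alpha q)
-\nabla_h^\perp q\cdot\nabla_h\langle\Upsilon\rangle$. The boundary condition is
$\nabla(\Upsilon+\alpha G)\cdot n=0$ on $\partial\Omega$, and the initial conditions are
$\Upsilon_{|t=0}=\Upsilon_0$ and
\begin{equation}\label{QG0}
\Big(\frac q{\mc A}-\Delta_hq\Big)_{|t=0}
=\frac{p_\vr\langle R_0\rangle+p_\vt\langle\Theta_0\rangle}{\mc A}
-\curl_h\langle u_0^h\rangle .
\end{equation}
\end{theorem}

\begin{remark}\label{r:source}
In \cite{DFSW}, equation \eqref{QG1} is printed with right-hand side $0$. The term is lost in
Subsection 5.3 there, where the source of the wave equation keeps its factor $\ep$ after a
division by $\ep$. It cannot be omitted. Take $r_{0,\ep}=\Theta_{0,\ep}=0$ and
$u_{0,\ep}=(\nabla_h^\perp\phi_0,0)$, with $0\ne\phi_0\in C_c^\infty(\R^2)$, and suppose that
$X=0$. The vertical average of \eqref{QG2} is $\partial_t\langle\Upsilon\rangle=X$, so
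$\langle\Upsilon\rangle$ equals the constant $\langle\Upsilon_0\rangle$. Then $X=0$ means
$\Delta_hq=0$, whence $q=-\frac12$. Now \eqref{QG0} gives $\Delta_h\phi_0=0$, a contradiction.

Likewise, the initial condition is printed there as a condition on $q$ itself. The correct
form \eqref{QG0} is the one contained in the weak formulation which ends that subsection.
We claim no priority for these corrections: as far as we recall, a source term of this kind
appears in the journal version of \cite{DFSW}.
\end{remark}

\section{Analysis of the singular perturbation}\label{s:sing}

From now on the two theorems are treated together.

\subsection{Uniform bounds}

Let $r_\ep=(\vr_\ep-\tilde\vr_\ep)/\ep^m$ and $\mc O=[\frac12,2]\times[\frac12\vtb,2\vtb]$.
Let $\chi_\ep$ be the characteristic function of the set where $x\in\B_{l_\ep}$ and
$(\vr_\ep,\vt_\ep)\in\mc O$. Products with $\chi_\ep$ are extended by zero to $\Omega$.

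\begin{lemma}\label{l:bounds}
\begin{enumerate}
\item[(a)] $\sqrt{\vr_\ep}\,u_\ep$ and $(1+\vt_\ep)\Theta_\ep$ are bounded in
$L^\infty_T(L^2(\Omega_\ep))$, and $\chi_\ep(r_\ep,u_\ep,\Theta_\ep)$ is bounded in
$L^\infty_T(L^2(\Omega))$.
\item[(b)] $\big\|(1-\chi_\ep)(1+\vr_\ep^{5/3}+\vt_\ep^4)\big\|_{L^\infty_T(L^1(\B_{l_\ep}))}
+\sigma_\ep\big([0,T]\times\overline\Omega_\ep\big)\le C\ep^{2m}$.
\item[(c)] $h_\ep:=\vt_\ep^{-1}\sqrt{\kappa(\vt_\ep)}\,\nabla\Theta_\ep$ is bounded in
$L^2_T(L^2(\Omega_\ep))$, and $u_\ep$, $\Theta_\ep$, $\log\vt_\ep$ are bounded in
$L^2_T(H^1_\loc)$, hence in $L^2_T(L^6_\loc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gibbs' relation gives $\partial_\vt H=(\vt-\vtb)\vr\,\partial_\vt s$ and
$\partial_\vr^2H(\cdot,\vtb)=\Pi'$. Thus $\mc E$ is a sum of two non-negative terms:
\[
\mc E(\vr,\vt\,|\,\tilde\vr)=\int_{\vtb}^{\vt}(\tau-\vtb)\,\vr\,\partial_\vt s(\vr,\tau)\,d\tau
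+\int_{\tilde\vr}^{\vr}\big(\Pi(z)-\Pi(\tilde\vr)\big)\,dz .
\]
For the data we have $\frac12\le\vr_{0,\ep}\le2\tilde\vr_\ep$. By \eqref{growth} and \eqref{Pi},
the two terms are then at most $C\ep^{2m}\tilde\vr_\ep\Theta_{0,\ep}^2$ and
$C\ep^{2m}r_{0,\ep}^2$. So the right-hand side of \eqref{dissip} is bounded, by \eqref{data}.

By \eqref{growth} and \eqref{Pi} again, the first term is always at least
$C^{-1}(1+\vt)^2(\vt-\vtb)^2$. For $\tilde\vr\in[\frac34,\frac32]$ the second is at least
$C^{-1}(1+\vr)^{-1/3}(\vr-\tilde\vr)^2$, and so $1+\vr^{5/3}+\vt^4\le C\mc E$ outside $\mc O$.
In view of \eqref{static}, inequality \eqref{dissip} now gives (a) and (b).

By \eqref{sigma} and (b), $\mathbb Du_\ep$ and $h_\ep$ are bounded in $L^2_T(L^2(\Omega_\ep))$.
So are $\nabla\Theta_\ep$ and $\nabla\log\vt_\ep$, because $1+\vt^2\le C\kappa(\vt)$.
With (a), this proves (c) for $\Theta_\ep$. Next, (b) and the H\"older and Sobolev inequalities
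give, for a.e. $t$,
\begin{equation}\label{small}
\|(1-\chi_\ep)v\|_{L^2(\B_l)}\le C\ep^{2m/3}\|v\|_{H^1(\B_l)} .
\end{equation}
Korn's inequality \cite{Dain} states that
$\|v\|_{H^1}\le C(\|\mathbb Dv\|_{L^2}+\|v\|_{L^2})$ on a bounded Lipschitz domain of $\R^3$.
We apply it on $\B_l$ and absorb the part \eqref{small} in the left-hand side:
\[
\|u_\ep\|_{H^1(\B_l)}\le C\big(\|\mathbb Du_\ep\|_{L^2(\B_l)}+\|\chi_\ep u_\ep\|_{L^2(\B_l)}\big).
\]
This bounds $u_\ep$. The same absorption bounds $\log\vt_\ep$, since
$|\chi_\ep\log\vt_\ep|\le C$.
\end{proof}

We now linearise the constitutive relations. Set $V_\ep=\vr_\ep u_\ep$,
$\mathbb S_\ep=\mathbb S(\vt_\ep,\nabla u_\ep)$ and
\[
\pi_\ep=\frac{p(\vr_\ep,\vt_\ep)-p(1,\vtb)}{\ep^m}-\mc G_\ep,\qquad
\Upsilon_\ep=\vr_\ep\frac{s(\vr_\ep,\vt_\ep)-s(1,\vtb)}{\ep^m},\qquad
Q_\ep=\frac{\kappa(\vt_\ep)}{\vt_\ep}\nabla\Theta_\ep .
\]

\begin{lemma}\label{l:lin}
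The functions $\chi_\ep R_\ep$ are bounded in $L^\infty_T(L^2_\loc)$, and
\begin{align}
(R_\ep,\Theta_\ep)&=\chi_\ep(R_\ep,\Theta_\ep)+o(1)
&&\mbox{in }L^\infty_T(L^{5/3}_\loc),\label{lin1}\\
\pi_\ep&=\chi_\ep(p_\vr R_\ep+p_\vt\Theta_\ep)-\mc G+o(1)
&&\mbox{in }L^\infty_T(L^1_\loc),\label{lin2}\\
\Upsilon_\ep&=\chi_\ep(s_\vr R_\ep+s_\vt\Theta_\ep)+o(1)
&&\mbox{in }L^2_T(L^{6/5}_\loc),\label{lin3}\\
(V_\ep,\mathbb S_\ep,Q_\ep)&=\big(u_\ep,\ \mathbb S(\vtb,\nabla u_\ep),\
(\bar\kappa/\vtb)\nabla\Theta_\ep\big)+o(1)
&&\mbox{in }L^2_T(L^1_\loc).\label{lin4}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l:bounds}(a) and \eqref{static}.
Let $1\le k<2$, let $g(\vr,\vt)$ be of class $C^2$ on $\mc O$ with $g(1,\vtb)=0$, and put
\[
E_\ep=g(\vr_\ep,\vt_\ep)-\ep^m\chi_\ep(g_\vr R_\ep+g_\vt\Theta_\ep).
\]
Where $\chi_\ep=1$, Taylor's formula gives
$|E_\ep|^k\le C|E_\ep|\le C\ep^{2m}(R_\ep^2+\Theta_\ep^2)$.
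If $|g|^k\le C(1+\vr^{5/3}+\vt^4)$, then Lemma \ref{l:bounds}(b) controls $E_\ep$ where
$\chi_\ep=0$. Hence $E_\ep=O(\ep^{2m/k})=o(\ep^m)$ in $L^\infty_T(L^k_\loc)$.

With $g=\vr-1$ or $g=\vt-\vtb$, and $k=\frac53$, this is \eqref{lin1}. With $g=p-p(1,\vtb)$ and
$k=1$, it is \eqref{lin2}. With $g=\vr(s-s(1,\vtb))$ and $k=\frac65$ we get \eqref{lin3},
because on each $\B_l$ the extra term in \eqref{growth} contributes only
\[
\|(1-\chi_\ep)\vr_\ep\log\vt_\ep\|_{L^2_T(L^{6/5})}
\le\|(1-\chi_\ep)\vr_\ep\|_{L^\infty_T(L^{3/2})}\|\log\vt_\ep\|_{L^2_T(L^6)}\le C\ep^{4m/3}.
\]

For \eqref{lin4}, note first that $V_\ep-u_\ep=\ep^mR_\ep u_\ep$. Next,
$Q_\ep-(\bar\kappa/\vtb)\nabla\Theta_\ep=b(\vt_\ep)h_\ep$, with
$b=\sqrt\kappa-\bar\kappa\vt/(\vtb\sqrt\kappa)$. The functions $b$, $\mu-\bar\mu$ and
$\eta-\eta(\vtb)$ are $C^1$, vanish at $\vtb$ and grow at most quadratically. At $\vt_\ep$
they are therefore bounded by $C\ep^m(1+\vt_\ep)|\Theta_\ep|$, which tends to $0$ in
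$L^\infty_T(L^2)$. Lemma \ref{l:bounds}(c) ends the proof.
\end{proof}

\subsection{Constraints on the limit}

By the two lemmas and a diagonal extraction, \eqref{weak} holds along a subsequence, which we
now fix. In particular $\vr_\ep\to1$ in $L^\infty_T(L^{5/3}_\loc)$. By \eqref{static},
\eqref{small} and \eqref{lin1},
\begin{equation}\label{global}
\chi_\ep(r_\ep,u_\ep,\Theta_\ep)\overset{*}{\rightharpoonup}(r,U,\Theta)
\quad\mbox{in }L^\infty_T(L^2(\Omega)),\qquad\mbox{where } r=R-\mc G/p_\vr .
\end{equation}
The weak limits of $\Upsilon_\ep$ and $\pi_\ep$ are $\Upsilon=s_\vr R+s_\vt\Theta$ and
\[
\pi=p_\vr R+p_\vt\Theta-\mc G=p_\vr r+p_\vt\Theta\ \in\ L^\infty_T(L^2(\Omega)).
\]

In the new unknowns, and with the same test functions, system \eqref{NSF} reads
\begin{align}
&\ep^m\partial_tR_\ep+\Div V_\ep=0,\label{mass}\\
&\ep^m\partial_tV_\ep+\ep^{m-1}e_3\times V_\ep+\nabla\pi_\ep=\ep^mf_\ep,\label{mom}\\
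&\partial_t\Upsilon_\ep+\Div(\Upsilon_\ep u_\ep-Q_\ep)=\ep^{-m}\sigma_\ep,\label{ent}
\end{align}
where $f_\ep$ acts on a test field $\psi$ by
\[
f_\ep[\psi]=\int_\Omega\Big((\vr_\ep u_\ep\otimes u_\ep-\mathbb S_\ep):\nabla\psi
+R_\ep\nabla\mc G_\ep\cdot\psi\Big)\,dx .
\]
For fixed $\psi$, the functions $f_\ep[\psi]$ are bounded in $L^2(0,T)$.

Let $\phi\in C_c^\infty([0,T[\,\times\R^2)$ and $\psi=(\nabla_h^\perp\phi,0)$. We test
\eqref{mass} against $\ep^{-1}\phi$ and \eqref{mom} against $\ep^{-m}\psi$, and add. Since
$\Div\psi=0$ and $(e_3\times V_\ep)\cdot\psi=V_\ep\cdot\nabla\phi$, the singular terms cancel.
What remains is the balance of potential vorticity:
\begin{multline}\label{PV}
\int_0^T\!\!\int_\Omega\big(V_\ep\cdot\partial_t\psi+\ep^{m-1}R_\ep\partial_t\phi\big)\,dx\,dt
+\int_0^Tf_\ep[\psi]\,dt\\
=-\int_\Omega\big(\vr_{0,\ep}u_{0,\ep}\cdot\psi(0)+\ep^{m-1}R_{0,\ep}\phi(0)\big)\,dx .
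\end{multline}

\begin{proposition}\label{p:constr}
One has $U=(U^h(t,x^h),0)$ with $\Div_hU^h=0$. If $m>1$, then $\pi=0$. If $m=1$, then
$\pi=\pi(t,x^h)$ and $U^h=\nabla_h^\perp\pi$.
\end{proposition}

\begin{proof}
The limit of \eqref{mass} is $\Div U=0$. Taking the curl of \eqref{mom} and dividing by
$\ep^{m-1}$, we find in the limit $0=\curl(e_3\times U)=-\partial_3U$. Since $U^3$ vanishes on
$\partial\Omega$, it vanishes everywhere. The limit of \eqref{mom} itself is
$\nu\,e_3\times U+\nabla\pi=0$. As $\pi(t)\in L^2(\Omega)$, the remaining claims follow.
\end{proof}

\section{Proof of the convergence}\label{s:conv}

\subsection{Analysis of the waves}

As in \cite{Ebin}, we extend all quantities to $\widetilde\Omega=\R^2\times(\R/2\mathbb Z)$:
scalars and horizontal components evenly in $x^3$, vertical components oddly. Testing an
extended equation against a field on $\widetilde\Omega$ amounts to testing the original one
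against the sum of that field and its mirror image. This sum is tangent to $\partial\Omega$.
Hence \eqref{mass}--\eqref{ent} hold on $\widetilde\Omega$, against any fixed compactly
supported test function and for $\ep$ small, with the same bounds.

Let $\mc H=L^2(\widetilde\Omega;\mathbb C\times\mathbb C^3)$, with scalar product
$(\cdot,\cdot)$, and let $c=\sqrt{\mc A}$. By \eqref{global},
\[
w_\ep:=\big(c\,(\chi_\ep r_\ep-r),\ \chi_\ep u_\ep-U\big)\rightharpoonup0
\qquad\mbox{in }L^2_T(\mc H).
\]
The Coriolis operator and the wave operator are
\[
\mc J(z,v)=(0,\ e_3\times v),\qquad\qquad
\mc L(z,v)=(c\Div v,\ c\nabla z+\nu\,e_3\times v).
\]
For $\varphi=(\zeta,\psi)$ in $\mc D:=C_c^\infty(\widetilde\Omega;\R\times\R^3)$, we set
\[
y_\ep^\varphi(t)=\int_{\widetilde\Omega}\big(cR_\ep\zeta+V_\ep\cdot\psi\big)\,dx,\qquad\qquad
y^\varphi(t)=\int_{\widetilde\Omega}\big(cR\zeta+U\cdot\psi\big)\,dx .
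\]
By \eqref{mass} and \eqref{mom}, $y_\ep^\varphi\in H^1(0,T)$. These functions are bounded in
$L^\infty(0,T)$, since $R_\ep$ and $V_\ep=\sqrt{\vr_\ep}\,(\sqrt{\vr_\ep}\,u_\ep)$ are bounded
in $L^\infty_T(L^1_\loc)$. By \eqref{static}, \eqref{small} and Lemma \ref{l:lin},
\begin{equation}\label{y}
y_\ep^\varphi=y^\varphi+(w_\ep,\varphi)+o(1)\qquad\mbox{in }L^2(0,T).
\end{equation}
The next lemma describes the three time scales $\ep^m$, $\ep$ and $1$.

\begin{lemma}\label{l:scales}
Let $\varphi\in\mc D$. The following convergences are strong in $L^2(0,T)$:
\begin{enumerate}
\item[(i)] $\ep^m\partial_ty_\ep^\varphi-(w_\ep,\mc L\varphi)\to0$;
\item[(ii)] $\ep\,\partial_ty_\ep^\varphi-(w_\ep,\mc J\varphi)\to0$, if $\varphi=(0,\psi)$ with
$\Div\psi=0$;
\item[(iii)] $(w_\ep,\varphi)\to0$, if $\varphi=(\nu\phi/c,\nabla_h^\perp\phi,0)$ with
$\phi\in C_c^\infty(\R^2)$.
\end{enumerate}
\end{lemma}

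\begin{proof}
All three expressions tend to $0$ as distributions, so it is enough to prove that they are
relatively compact in $L^2(0,T)$. We write $\approx$ for equality up to a relatively compact
sequence. Recall that bounded subsets of $BV(0,T)$ are relatively compact in $L^2(0,T)$.

For $\varphi=(\zeta,\psi)$, equations \eqref{mass} and \eqref{mom} give
\begin{equation}\label{dy}
\ep^m\partial_ty_\ep^\varphi=\int_{\widetilde\Omega}
\Big(\pi_\ep\Div\psi+V_\ep\cdot\big(c\nabla\zeta+\ep^{m-1}e_3\times\psi\big)\Big)\,dx
+\ep^mf_\ep[\psi].
\end{equation}
By Lemma \ref{l:lin} and \eqref{algebra}, $\pi_\ep=c^2R_\ep+\mc B\Upsilon_\ep-\mc G+o(1)$ in
$L^2_T(L^1_\loc)$. In \eqref{ent}, the flux is bounded in $L^1_T(L^1_\loc)$ and the right-hand
side has mass $O(\ep^m)$. So $\int\Upsilon_\ep\Div\psi\,dx$ is bounded in $BV(0,T)$. Therefore
$\ep^m\partial_ty_\ep^\varphi\approx y_\ep^{\mc L\varphi}\approx(w_\ep,\mc L\varphi)$, which is
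(i).

In case (ii), identity \eqref{dy} reduces to
$\ep\,\partial_ty_\ep^\varphi=y_\ep^{\mc J\varphi}+\ep f_\ep[\psi]\approx(w_\ep,\mc J\varphi)$.

In case (iii), we have
$(w_\ep,\varphi)\approx\int(\ep^{m-1}R_\ep\phi+V_\ep^h\cdot\nabla_h^\perp\phi)\,dx$.
By \eqref{PV}, this function is bounded in $H^1(0,T)$.
\end{proof}

\subsection{Strong convergence of the velocity}

\begin{proposition}\label{p:strong}
The convergence \eqref{strong} holds.
\end{proposition}

\begin{proof}
Since the limit $U$ is already fixed, we are free to pass to further subsequences. The kernels
$\int_0^Tw_\ep(t,x)\otimes w_\ep(t,x')\,dt$ have norm at most $\|w_\ep\|^2_{L^2_T(\mc H)}$ in
$L^2(\widetilde\Omega\times\widetilde\Omega)$, so we may assume that they converge weakly.
The limit is the kernel of a self-adjoint Hilbert-Schmidt operator $K$ on $\mc H$, and
\begin{equation}\label{K}
(K\varphi,\varphi')=\lim_{\ep\to0}\int_0^T(w_\ep,\varphi)\,(w_\ep,\varphi')\,dt
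\qquad\mbox{for all real }\varphi,\varphi'\in\mc H .
\end{equation}
We show that $K=0$, using the three time scales in turn.

\medskip\noindent
\emph{Step 1: the scale $\ep^m$.} For $\varphi,\varphi'\in\mc D$, the product rule gives
\[
\int_0^T\Big(\big(\ep^m\partial_ty_\ep^\varphi\big)\,y_\ep^{\varphi'}
+y_\ep^\varphi\,\big(\ep^m\partial_ty_\ep^{\varphi'}\big)\Big)\,dt
=\ep^m\Big[y_\ep^\varphi\,y_\ep^{\varphi'}\Big]_0^T\longrightarrow0 .
\]
We insert \eqref{y} and Lemma \ref{l:scales}(i). The terms containing $y^\varphi$ or
$y^{\varphi'}$ tend to $0$, because $w_\ep\rightharpoonup0$. Thus
\begin{equation}\label{comm}
(K\mc L\varphi,\varphi')+(K\varphi,\mc L\varphi')=0 .
\end{equation}
The operator $\mc L$ is a Fourier multiplier with skew-Hermitian symbol $\mc L(\xi)$, where
$\xi=(\xi^h,\xi^3)$ has $\xi^h\in\R^2$ and $\xi^3$ discrete. It is skew-adjoint on its maximal
domain, and $\mc D$ spans a core, by mollification and truncation. Expanding along the first row,
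we find
\[
\det\big(\lambda-\mc L(\xi)\big)
=\lambda^2(\lambda^2+\nu^2)+c^2\big(\lambda^2|\xi|^2+\nu^2(\xi^3)^2\big).
\]
For fixed $\lambda\ne0$ and $\xi^3$, this vanishes for at most one value of $|\xi^h|$, hence on
a null set. So $\mc L$ has no non-zero eigenvalue. By \eqref{comm} and Lemma \ref{l:spec}, every
$(z,v)$ in the range of $K$ lies in $\ker\mc L$:
\begin{equation}\label{ker}
\Div v=0,\qquad c\nabla z+\nu\,e_3\times v=0 .
\end{equation}

\noindent
\emph{Step 2: the scale $\ep$.} We claim that every $(z,v)$ in the range of $K$ also satisfies
$\partial_3v=0$. If $m=1$, this is the curl of the second equation in \eqref{ker}.

If $m>1$, then $\ker\mc L$ is the space $\mc H_0=\{(0,v)\in\mc H:\Div v=0\}$. Let $\mathbb P$ be
the orthogonal projector onto it. By Step 1 and self-adjointness, $K=\mathbb PK=K\mathbb P$.
We repeat the computation of Step 1, with $\ep$ in place of $\ep^m$ and with
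Lemma \ref{l:scales}(ii). For $\varphi,\varphi'\in\mc D\cap\mc H_0$, it gives \eqref{comm} with
$\mc J$ in place of $\mc L$, and hence with $\mathbb P\mc J$ in place of $\mc L$. Such functions
span a dense subspace of $\mc H_0$, because an $L^2$ field with zero divergence and zero curl
vanishes.

The operator $\mathbb P\mc J$ is bounded and skew-adjoint on $\mc H_0$. If
$\mathbb P\mc J(0,v)=\lambda(0,v)$, then $e_3\times v-\lambda v$ is orthogonal to all curls, that
is
\[
\lambda\curl v=-\partial_3v .
\]
Applying this twice, we get $\big(\lambda^2|\xi|^2+(\xi^3)^2\big)\hat v=0$. So there is again no
non-zero eigenvalue. By Lemma \ref{l:spec}, applied in $\mc H_0$, the range of $K$ lies in the
null space of $\mathbb P\mc J$. The last display with $\lambda=0$ proves the claim.

\medskip\noindent
\emph{Step 3: the scale $1$.} Let $(z,v)$ be in the range of $K$. By \eqref{ker} and Step 2, it
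does not depend on $x^3$. By \eqref{K} it has the parity of $w_\ep$, so $v^3$ is odd in $x^3$,
and therefore zero. By \eqref{K} again, $K$ vanishes on the functions of
Lemma \ref{l:scales}(iii). Hence $(z,v)$ is orthogonal to them, which means that
\[
c\curl_hv^h=\nu z .
\]
The divergence of the second equation in \eqref{ker} is $c\Delta_hz=\nu\curl_hv^h$. Together
they give $c^2\Delta_hz=\nu^2z$, and so $z=0$, since $z\in L^2(\R^2)$. Then
$\curl_hv^h=\Div_hv^h=0$, and $v=0$ as well. Thus $K=0$.

\medskip\noindent
\emph{Step 4: conclusion.} By \eqref{K}, $(w_\ep,\varphi)\to0$ in $L^2(0,T)$ for all
$\varphi\in\mc H$. Let $P_N$ be the projector onto the first $N$ vectors of an orthonormal basis
of $L^2(\B_l;\R^3)$. In view of \eqref{small}, $P_N(u_\ep-U)\to0$ in $L^2_T(L^2(\B_l))$.
By Lemma \ref{l:bounds}(c),
\[
\limsup_{\ep\to0}\|u_\ep-U\|_{L^2_T(L^2(\B_l))}
\le C\,\|{\rm Id}-P_N\|_{H^1(\B_l)\to L^2(\B_l)} .
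\]
By Rellich's theorem, the right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{The limit systems}

The term $(\vr_\ep-1)u_\ep\otimes u_\ep$ tends to $0$ in $L^1_T(L^1_\loc)$, because
$\frac35+\frac16+\frac16<1$. By \eqref{strong}, it follows that
$\vr_\ep u_\ep\otimes u_\ep\to U\otimes U$ in that space. By \eqref{lin3} and \eqref{strong},
$\Upsilon_\ep u_\ep\to\Upsilon U$ weakly in the same space. Taylor's formula and \eqref{data}
show that the initial values of $V_\ep$ and $\Upsilon_\ep$ tend to $u_0$ and $\Upsilon_0$,
weakly-$*$ in $L^\infty_\loc$. Lemma \ref{l:lin} and Lemma \ref{l:bounds}(b) handle all other
terms of \eqref{PV} and \eqref{ent}. Using Proposition \ref{p:constr}, we obtain
\begin{multline}\label{lim1}
\int_0^T\!\!\int_{\R^2}\Big(U^h\cdot\partial_t\psi+\nu\langle R\rangle\partial_t\phi
+\big(U^h\otimes U^h-\bar\mu\nabla_hU^h\big):\nabla_h\psi
+\langle R\rangle\nabla_h\mc G\cdot\psi\Big)\,dx^h\,dt\\
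=-\int_{\R^2}\Big(\langle u_0^h\rangle\cdot\psi(0)+\nu\langle R_0\rangle\phi(0)\Big)\,dx^h
\end{multline}
for all $\phi\in C_c^\infty([0,T[\,\times\R^2)$ and $\psi=\nabla_h^\perp\phi$, and
\begin{equation}\label{lim2}
\int_0^T\!\!\int_\Omega\Big(\Upsilon\,(\partial_t\zeta+U\cdot\nabla\zeta)
-\frac{\bar\kappa}{\vtb}\nabla\Theta\cdot\nabla\zeta\Big)\,dx\,dt
=-\int_\Omega\Upsilon_0\,\zeta(0)\,dx
\end{equation}
for all $\zeta\in C_c^\infty([0,T[\,\times\overline\Omega)$. Moreover, by \eqref{algebra},
\begin{equation}\label{link}
(c_p/\vtb)\,\Theta=\Upsilon+\alpha(\pi+\mc G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}]
Here $\nu=0$ and $\pi=0$, and the latter is \eqref{OB3}. Every solenoidal test field on $\R^2$
has the form $\nabla_h^\perp\phi$. So \eqref{lim1} is the weak formulation of \eqref{OB1}, with
datum $\mathbb H_h\langle u_0^h\rangle$. Eliminating $\Upsilon$ from \eqref{lim2} by means of
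\eqref{link}, we get the weak formulation of \eqref{OB2}, with the stated initial and boundary
conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Here $\nu=1$, $\mc G=G$ and $q=\pi-\frac12$. Since $\langle G\rangle=-\frac12$, the first
assertions on $q$ follow from Proposition \ref{p:constr}. Eliminating $\Theta$ from \eqref{lim2}
by means of \eqref{link}, we get the weak formulation of \eqref{QG2}, with its initial and
boundary conditions. For $\zeta$ independent of $x^3$, it says that
$\partial_t\langle\Upsilon\rangle=X$, with datum $\langle\Upsilon_0\rangle$. On the other hand,
\eqref{lim1} is the weak formulation of
\[
\partial_t\big(\langle R\rangle-\Delta_hq\big)-\nabla_h^\perp q\cdot\nabla_h\Delta_hq
+\bar\mu\Delta_h^2q=0,
\]
with datum $\langle R_0\rangle-\curl_h\langle u_0^h\rangle$. We add to it $\mc B/\mc A$ times the
equation for $\langle\Upsilon\rangle$. Since
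$q=\mc A\langle R\rangle+\mc B\langle\Upsilon\rangle$ by \eqref{algebra}, the result is
\eqref{QG1} together with \eqref{QG0}.
\end{proof}

\appendix
\section{Appendix -- A tool from spectral theory}

The following fact is classical.

\begin{lemma}\label{l:spec}
On a complex Hilbert space, let $K$ be compact and self-adjoint, and let $A$ be skew-adjoint with
no non-zero eigenvalue. Assume that $(KA\varphi,\varphi')+(K\varphi,A\varphi')=0$ for all
$\varphi,\varphi'$ in a set which spans a core of $A$. Then the range of $K$ lies in $\ker A$.
\end{lemma}

\begin{proof}
The identity extends to the domain $D(A)$. As $A^*=-A$, it says that $K$ maps $D(A)$ into itself
and that $AK=KA$ on $D(A)$. Hence $K$ commutes with $(1+A)^{-1}$.

Let $E$ be an eigenspace of $K$ for a non-zero eigenvalue. It has finite dimension, and
$(1+A)^{-1}$ maps it injectively into itself, hence onto itself. So $E\subset D(A)$ and
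$AE\subset E$. The restriction of $A$ to $E$ is skew-Hermitian with no non-zero eigenvalue, and
is therefore zero. Finally, the range of $K$ lies in the closed span of these spaces $E$, and
$\ker A$ is closed.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Dain} S. Dain, \emph{Generalized Korn's inequality and conformal Killing vectors}.
Calc. Var. Partial Differential Equations 25 (2006), 535--540.

\bibitem{DFSW} D. Del Santo, F. Fanelli, G. Sbaiz, A. Wr\'oblewska-Kami\'nska,
\emph{A multi-scale problem for viscous heat-conducting fluids in fast rotation}.
arXiv:2005.04279 (May 2020). Journal version: J. Nonlinear Sci. 31 (2021).

\bibitem{DFSW2} D. Del Santo, F. Fanelli, G. Sbaiz, A. Wr\'oblewska-Kami\'nska,
\emph{On the influence of gravity in the dynamics of geophysical flows}.
Math. Eng. 5 (2023), no. 1, 1--33.

\bibitem{Ebin} D. G. Ebin, \emph{Viscous fluids in a domain with frictionless boundary}.
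In: Global Analysis -- Analysis on Manifolds, Teubner, Leipzig, 1983.

\bibitem{FGGN} E. Feireisl, I. Gallagher, D. G\'erard-Varet, A. Novotn\'y,
\emph{Multi-scale analysis of compressible viscous and rotating fluids}.
Comm. Math. Phys. 314 (2012), 641--670.

\bibitem{FGN} E. Feireisl, I. Gallagher, A. Novotn\'y,
\emph{A singular limit for compressible rotating fluids}.
SIAM J. Math. Anal. 44 (2012), 192--205.

\bibitem{FN} E. Feireisl, A. Novotn\'y,
\emph{Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, Basel, 2009.

\bibitem{GSR} I. Gallagher, L. Saint-Raymond,
\emph{Weak convergence results for inhomogeneous rotating fluid equations}.
J. Anal. Math. 99 (2006), 1--34.

\bibitem{KMN} Y.-S. Kwon, D. Maltese, A. Novotn\'y,
\emph{Multiscale analysis in the compressible rotating and heat conducting fluids}.
J. Math. Fluid Mech. 20 (2018), 421--444.

\bibitem{LM} P.-L. Lions, N. Masmoudi, \emph{Une approche locale de la limite incompressible}.
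C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 387--392.

\bibitem{MS} G. M\'etivier, S. Schochet,
\emph{The incompressible limit of the non-isentropic Euler equations}.
Arch. Ration. Mech. Anal. 158 (2001), 61--90.

\bibitem{Poul} L. Poul,
\emph{Existence of weak solutions to the Navier-Stokes-Fourier system on Lipschitz domains}.
Discrete Contin. Dyn. Syst., supplement (2007), 834--843.

\bibitem{Sb} G. Sbaiz,
\emph{Some stability and instability issues in the dynamics of highly rotating fluids}.
Ph.D. thesis, arXiv:2205.11889 (2022).

\end{thebibliography}
}

\end{document}
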